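\documentclass[11pt]{amsart}

\usepackage[top=4cm, bottom=4cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\SimC}{\mathcal{SC}}
\newcommand{\SimQC}{\mathcal{SQC}}

\begin{document}

\title[On splitting of similarity in tensor products]
{On splitting of similarity to contraction\\ semigroups in tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliva-Maza and Tomilov showed that a finite tensor product of Hilbert space
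semigroups is similar to a contraction semigroup exactly when suitably rescaled
factors are, and that the same is true for quasi-contraction semigroups. We give a
short proof of their theorem, using only a separating hyperplane and compactness.
The proof also shows that the similarity constants of the rescaled factors never
exceed that of the product, which answers a question left open in their paper.
The corresponding results for single operators follow from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and earlier results}

A bounded operator on a Hilbert space is similar to a contraction when it becomes
contractive in an equivalent Hilbertian norm. Deciding whether such a norm exists
is an old problem. By Rota's theorem \cite{Rota}, it exists if the spectral radius
is less than $1$. Power boundedness is not enough, as Foguel showed \cite{Foguel},
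and by Pisier's example \cite{Pisier} neither is polynomial boundedness. The exact
condition, found by Paulsen \cite{Paulsen}, is complete polynomial boundedness.

For a semigroup a single norm has to serve at all times, and small times bring new
obstructions. Packel \cite{Packel} gave a bounded $C_0$-semigroup which is not
similar to a contraction semigroup. Chernoff \cite{Chernoff} gave one for which no
exponential rescaling helps, and Le Merdy \cite{LeMerdy} showed that exponential
stability together with compactness does not help either.

Tensor products were used in this context by Paulsen, Pearcy and Petrovi\'c
\cite[Theorem 2.3]{PPP}. They deduced from Paulsen's criterion that if
$A\otimes B$ is similar to a contraction and $B$ has norm and spectral radius $1$,
then $A$ is similar to a contraction. Oliva-Maza and Tomilov \cite{OT} obtained a
splitting theorem of this kind for semigroups, with no spectral restriction on the
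factors. With its help they constructed a nilpotent, immediately compact
$C_0$-semigroup which is not similar to a quasi-contraction semigroup. The purpose
of this note is to give a simpler proof of their splitting theorem.

\subsection{Tensor products of semigroups and the splitting theorem}

For a semigroup $\mathcal T=(T(t))_{t\ge0}$ on a Hilbert space $H$ and $d\in\RR$,
put $e_d\mathcal T:=(e^{dt}T(t))_{t\ge0}$. The \emph{similarity constant} of
$\mathcal T$ is
\[
\mathcal C(\mathcal T):=\inf\bigl\{\|R\|\|R^{-1}\| :
R\in\Lin(H)\text{ invertible},\ \|RT(t)R^{-1}\|\le1\text{ for all }t\ge0\bigr\},
\]
with $\inf\emptyset=\infty$. As in \cite{OT}, we write $\mathcal T\in\SimC(H)$ if
$\mathcal C(\mathcal T)<\infty$, and $\mathcal T\in\SimQC(H)$ if
$e_d\mathcal T\in\SimC(H)$ for some $d\in\RR$. These are the semigroups similar to
contraction and to quasi-contraction semigroups, respectively. We call $\mathcal T$
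\emph{nonzero} if $T(t)\ne0$ for some $t>0$.

\begin{theorem}\label{main}
Let $m\ge2$, and let $\mathcal T_1,\dots,\mathcal T_m$ be nonzero semigroups on
Hilbert spaces $H_1,\dots,H_m$, each strongly continuous on $(0,\infty)$. Put
$H:=\otimes_{k=1}^mH_k$ and $\mathcal T:=\otimes_{k=1}^m\mathcal T_k$.
\begin{itemize}
\item[(i)] $\mathcal T\in\SimQC(H)$ if and only if $\mathcal T_k\in\SimQC(H_k)$
for every $k$.
\item[(ii)] $\mathcal T\in\SimC(H)$ if and only if there are real numbers
$d_1,\dots,d_m$ with sum $0$ such that $e_{d_k}\mathcal T_k\in\SimC(H_k)$ for
every $k$.
\end{itemize}
Moreover, if $\mathcal T\in\SimC(H)$, then the numbers in \textup{(ii)} can be
chosen so that
\begin{equation}\label{constants}
\max_{1\le k\le m}\mathcal C(e_{d_k}\mathcal T_k)\le\mathcal C(\mathcal T).
\end{equation}
\end{theorem}

Statements (i) and (ii) form \cite[Theorem 1.1]{OT}. The estimate
\eqref{constants} is proved in \cite[Theorem 5.3]{OT} when the exponential growth
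bound $\omega_0(\mathcal T)$ is $0$, and it is left open there whether this
assumption is needed. Theorem~\ref{main} shows that it is not.

The proof in \cite{OT} has three stages. First, (i) is obtained by integrating
along an orbit of one factor. Next, a Rota-type renorming theorem gives (ii) when
$\omega_0(\mathcal T)<0$. Finally, the case $\omega_0(\mathcal T)=0$ is treated
with lower bounds for orbits and a Banach limit of averaged norms. A second proof
of (ii), in \cite[Section 8]{OT}, uses Paulsen's criterion and the same Rota-type
theorem, and excludes quasi-nilpotent factors. The proof below needs none of these
tools and does not distinguish cases according to growth. It gives (ii) directly,
and (i) follows by rescaling.

\subsection{Tensor products of operators and the method of proof}

The idea is to fix a bound for the similarity constant in advance, and to ask how
small an operator can be made within that bound. For $A\in\Lin(H)$ and $C\ge1$ let
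\[
r_C(A):=\inf\bigl\{\|RAR^{-1}\| : R\in\Lin(H)\text{ invertible},\
\|R\|\|R^{-1}\|\le C\bigr\}.
\]
Thus $r_1(A)=\|A\|$, and by Rota's theorem $r_C(A)$ decreases to the spectral
radius $r(A)$ as $C\to\infty$. Both the norm and the spectral radius are
multiplicative on tensor products. One half of this property survives for all $C$.

\begin{theorem}\label{super}
Let $C\ge1$, and let $A_1,\dots,A_m$ be bounded operators on Hilbert spaces. Then
\[
\prod_{k=1}^m r_C(A_k)\le r_C\bigl(\otimes_{k=1}^mA_k\bigr).
\]
\end{theorem}

Theorem~\ref{super} yields suitable rescalings and norms for the factors at any
one time $t$. Letting $t$ run through a dyadic sequence, we get a decreasing
sequence of nonempty compact sets, and any common point proves
Theorem~\ref{main}(ii).

Three ingredients come from earlier work. The device of renorming one factor by
averaging $\|h\otimes f\|^2$ over vectors $h$ of the other, in a norm adapted to
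the product, is taken from \cite{OT}. There $h$ runs along an orbit, whereas here
finitely many vectors $h$ are supplied by a separation argument. That argument is
a standard one, familiar from minimax theorems \cite{Fan} and from theorems of
alternatives for matrix inequalities \cite{BV}. The passage from small times to
the whole semigroup is a variant of \cite[Proposition 6.1]{OT2} and
\cite[Proposition 8.3]{OT}, which were inspired by Holbrook \cite{Holbrook}. We
have not found Theorem~\ref{super} in the literature. No result from the works
just cited is used in our proofs.

\subsection{Notation}

Hilbert spaces are nonzero and need not be separable, and $\Lin(H)$ is the algebra
of bounded operators on $H$. A semigroup is a family
$(T(t))_{t\ge0}\subset\Lin(H)$ with $T(0)=I$ and $T(s+t)=T(s)T(t)$. Neither
continuity nor boundedness near $0$ is assumed. The symbol $\otimes$ denotes the
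Hilbert space tensor product, and
$\otimes_{k=1}^m\mathcal T_k:=(\otimes_{k=1}^mT_k(t))_{t\ge0}$. The similarity
constant $\mathcal C(\mathcal F)$ of an arbitrary family $\mathcal F\subset\Lin(H)$,
in particular of a single operator, is defined as for semigroups.

\section{Preliminaries on equivalent Hilbertian norms}

We use three textbook facts. The tensor product is associative and satisfies
$\|A\otimes B\|=\|A\|\|B\|$ \cite[Section 2.6]{KR}. Closed balls of $\Lin(H)$ are
compact in the weak operator topology \cite[Theorem 5.1.3]{KR}. A compact convex
set and a closed convex set in $\RR^n$ which are disjoint can be strictly
separated by a hyperplane.

For $C\ge1$ let
\[
\Pos_C(H):=\{Q\in\Lin(H): I\le Q\le C^2I\},\qquad
\|h\|_Q:=\langle Qh,h\rangle^{1/2}.
\]
The norms $\|\cdot\|_Q$ with $Q\in\Pos_C(H)$ are exactly the Hilbertian norms on
$H$ lying between $\|\cdot\|$ and $C\|\cdot\|$. We equip $\Pos_C(H)$ with the weak
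operator topology. It is then a compact convex set, on which
$Q\mapsto\|h\|_Q^2$ is continuous and affine for each $h\in H$.

Write $\|A\|_Q$ for the norm of $A\in\Lin(H)$ as an operator on
$(H,\|\cdot\|_Q)$. If $Q\in\Pos_C(H)$, then $R:=Q^{1/2}$ satisfies
$\|R\|\|R^{-1}\|\le C$. Conversely, if $\|R\|\|R^{-1}\|\le C$, then
$Q:=\|R^{-1}\|^2R^*R$ belongs to $\Pos_C(H)$. In both cases
$\|A\|_Q=\|RAR^{-1}\|$ for all $A$. Compactness now shows that the infima in the
Introduction are attained. For similarity constants this is known
\cite[Proposition 2.4]{Holbrook}.

\begin{lemma}\label{attained}
Let $C\ge1$, $A\in\Lin(H)$ and $\mathcal F\subset\Lin(H)$.
\begin{itemize}
\item[(i)] $r_C(A)=\min\{\|A\|_Q:Q\in\Pos_C(H)\}\ge\|A\|/C$.
\item[(ii)] $\mathcal C(\mathcal F)\le C$ if and only if there is $Q\in\Pos_C(H)$
with $\|F\|_Q\le1$ for all $F\in\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
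The condition $\|A\|_Q\le a$ says that $\|Ah\|_Q\le a\|h\|_Q$ for all $h$, so it is
closed in $Q$. Hence $Q\mapsto\|A\|_Q$ is lower semicontinuous and attains its
minimum. Also $\|Ah\|\le\|Ah\|_Q\le C\|A\|_Q\|h\|$, which completes the proof of
(i). In (ii), the ``if'' part follows by taking $R=Q^{1/2}$. If
$\mathcal C(\mathcal F)\le C$, then for each $D>C$ the set of $Q\in\Pos_D(H)$ making
all $F\in\mathcal F$ contractive is nonempty and compact. These sets decrease as
$D\downarrow C$, and any common point lies in $\Pos_C(H)$.
\end{proof}

\section{An inequality for tensor products of operators}

If $a<r_C(A)$, then in each of the norms $\|\cdot\|_Q$ the operator $A$ stretches
some vector by more than $a$. The next lemma says that, on average, one finite
family of vectors does this for all the norms at once.

\begin{lemma}\label{separation}
Let $A\in\Lin(H)$, $C\ge1$ and $0<a<r_C(A)$. Then there are
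$h_1,\dots,h_n\in H$ such that $\sum_{i=1}^n\|Ah_i\|^2=1$ and
\begin{equation}\label{stretch}
a^2\sum_{i=1}^n\|h_i\|_Q^2<\sum_{i=1}^n\|Ah_i\|_Q^2,\qquad Q\in\Pos_C(H).
\end{equation}
\end{lemma}

\begin{proof}
The open sets $\{Q:\|Ag\|_Q>a\|g\|_Q\}$, $g\in H$, cover $\Pos_C(H)$. Let
$g_1,\dots,g_n$ give a finite subcover, and define
\[
v(Q):=\bigl(\|Ag_i\|_Q^2-a^2\|g_i\|_Q^2\bigr)_{i=1}^n\in\RR^n,\qquad
Q\in\Pos_C(H).
\]
The range of $v$ is compact and convex, and it misses $(-\infty,0]^n$. So there is
$\lambda\in\RR^n$ such that $\lambda\cdot x<\lambda\cdot v(Q)$ for all
$x\in(-\infty,0]^n$ and $Q\in\Pos_C(H)$. Letting $x_i\to-\infty$ gives
$\lambda_i\ge0$, and taking $x=0$ gives \eqref{stretch} for
$h_i:=\lambda_i^{1/2}g_i$. The case $Q=I$ shows that $\sum_i\|Ah_i\|^2>0$, and we
normalize the $h_i$ by a common factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
By associativity, it is enough to consider two operators $A\in\Lin(H)$ and
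$B\in\Lin(K)$, and we may assume that $r_C(A)>0$. Fix $0<a<r_C(A)$ and take
$h_1,\dots,h_n$ from Lemma~\ref{separation}. Put $b:=r_C(A\otimes B)$ and choose
$P\in\Pos_C(H\otimes K)$ with $\|A\otimes B\|_P=b$. Since $\sum_i\|Ah_i\|^2=1$,
the formula
\[
\|f\|_Q^2:=\sum_{i=1}^n\|Ah_i\otimes f\|_P^2,\qquad f\in K,
\]
defines a Hilbertian norm between $\|\cdot\|$ and $C\|\cdot\|$, that is, an element
$Q\in\Pos_C(K)$.

Let $f\in K$ be a unit vector. Then $h\mapsto\|h\otimes f\|_P$ is a Hilbertian
norm on $H$ between $\|\cdot\|$ and $C\|\cdot\|$, so \eqref{stretch} applies to
it. Therefore
\[
\|Bf\|_Q^2=\sum_{i=1}^n\|Ah_i\otimes Bf\|_P^2
\le b^2\sum_{i=1}^n\|h_i\otimes f\|_P^2
\le\frac{b^2}{a^2}\sum_{i=1}^n\|Ah_i\otimes f\|_P^2
=\frac{b^2}{a^2}\,\|f\|_Q^2 .
\]
Thus $r_C(B)\le b/a$, and it remains to let $a\uparrow r_C(A)$.
\end{proof}

\section{Splitting of similarity for tensor products of semigroups}

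\begin{proof}[Proof of Theorem~\ref{main}(ii) and of \eqref{constants}]
Suppose that $\sum_kd_k=0$ and that $R_k$ conjugates $e_{d_k}\mathcal T_k$ to a
contraction semigroup for each $k$. Then $R:=\otimes_kR_k$ is invertible and
\[
\|RT(t)R^{-1}\|=\prod_{k=1}^m\|R_ke^{d_kt}T_k(t)R_k^{-1}\|\le1,\qquad t\ge0,
\]
so $\mathcal T\in\SimC(H)$.

Conversely, let $C:=\mathcal C(\mathcal T)<\infty$. If $T_k(t)\ne0$, then
$T_k(s)\ne0$ for all $s\le t$. Hence there is $\tau>0$ such that $T_k(t)\ne0$ for
all $k$ and all $t\le\tau$. For $n\ge0$ put $t_n:=2^{-n}\tau$, and let $Z_n$ be the
set of all
\[
(d_k,Q_k)_{k=1}^m\in\prod_{k=1}^m\bigl(\RR\times\Pos_C(H_k)\bigr)
\]
such that $\sum_kd_k=0$ and
\begin{equation}\label{Zn}
\|e^{d_kt_n}T_k(t_n)h\|_{Q_k}\le\|h\|_{Q_k},\qquad h\in H_k,\quad 1\le k\le m.
\end{equation}

\emph{Each $Z_n$ is nonempty.} By Lemma~\ref{attained}, the numbers
$\rho_k:=r_C(T_k(t_n))$ are positive and $r_C(T(t_n))\le1$. By
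Theorem~\ref{super}, their geometric mean $\rho$ is at most $1$. Define $d_k$ by
$e^{d_kt_n}=\rho/\rho_k$, and choose $Q_k\in\Pos_C(H_k)$ with
$\|T_k(t_n)\|_{Q_k}=\rho_k$. Then $\sum_kd_k=0$ and \eqref{Zn} holds.

\emph{Each $Z_n$ is compact.} It is defined by closed conditions. By \eqref{Zn},
we have $e^{d_kt_n}\|T_k(t_n)\|\le C$ on $Z_n$. So the $d_k$ are bounded above,
and hence also below, because their sum is $0$.

\emph{The sets $Z_n$ decrease,} since $t_n=2t_{n+1}$ and the square of a
contraction is a contraction.

Consequently, some $(d_k,Q_k)_{k=1}^m$ belongs to every $Z_n$. Taking powers in
\eqref{Zn}, we see that $\|e^{d_kt}T_k(t)\|_{Q_k}\le1$ whenever $t=jt_n$ with
$j\in\NN$ and $n\ge0$. Such $t$ are dense in $(0,\infty)$, so by strong continuity
the inequality holds for all $t>0$. Thus $\mathcal C(e_{d_k}\mathcal T_k)\le C$
for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
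If $e_{a_k}\mathcal T_k\in\SimC(H_k)$ for every $k$, then (ii) shows that
\[
e_{a_1+\dots+a_m}\mathcal T=\otimes_{k=1}^me_{a_k}\mathcal T_k\in\SimC(H).
\]
Conversely, if $e_a\mathcal T\in\SimC(H)$, then we apply (ii) to the factors
$e_a\mathcal T_1,\mathcal T_2,\dots,\mathcal T_m$ and obtain
$\mathcal T_k\in\SimQC(H_k)$ for every $k$.
\end{proof}

\begin{remark}
The estimate \eqref{constants} cannot be improved. Let
$\mathcal T_1\in\SimC(H_1)$ be nonzero, and let the other factors be the identity
semigroup on $\CC$. Then (ii) forces $d_k\le0$ for $k\ge2$. Hence $d_1\ge0$, and
$\mathcal C(e_{d_1}\mathcal T_1)\ge\mathcal C(\mathcal T_1)=\mathcal C(\mathcal T)$.
\end{remark}

\begin{remark}
The norms on the factors are obtained here by compactness, whereas the proof of
(i) in \cite{OT} gives them by an explicit integral. The rescalings can still be
estimated explicitly. If $m=2$, $\mathcal T\in\SimC(H)$ and $T_1(b)\ne0$ for a
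given $b>0$, then $e^{d_1b}\|T_1(b)\|\le\mathcal C(\mathcal T)$. Since $d_2=-d_1$,
\[
\|T_2(t)\|_{Q_2}\le\bigl(\mathcal C(\mathcal T)/\|T_1(b)\|\bigr)^{t/b},
\qquad t\ge0.
\]
This can be compared with \cite[Remark 5.1]{OT}.
\end{remark}

\section{Splitting of similarity for tensor products of operators}

In discrete time, Theorem~\ref{super} is all that is needed. Part (i) below is the
nontrivial half of \cite[Theorem 7.1]{OT}, now with a bound for the constants.
Part (ii) is the Paulsen--Pearcy--Petrovi\'c theorem in the form of
\cite[Theorem 8.2]{OT}, obtained here without complete boundedness.

\begin{corollary}
Let $A_1,\dots,A_m$ be bounded operators on Hilbert spaces, and suppose that
$C:=\mathcal C(\otimes_{k=1}^mA_k)<\infty$.
\begin{itemize}
\item[(i)] There are positive numbers $\alpha_1,\dots,\alpha_m$ with product $1$
such that $\mathcal C(\alpha_kA_k)\le C$ for every $k$.
\item[(ii)] If $m=2$ and $r(A_2)=1$, then $\mathcal C(A_1)\le C$.
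\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{attained}, an operator $A$ satisfies $\mathcal C(A)\le C$ if and
only if $r_C(A)\le1$. So Theorem~\ref{super} gives $\prod_kr_C(A_k)\le1$. We can
therefore choose positive $\alpha_k$ with product $1$ such that
$r_C(\alpha_kA_k)=\alpha_kr_C(A_k)\le1$ for every $k$, and (i) follows. In (ii) we
have $r_C(A_2)\ge r(A_2)=1$, whence $r_C(A_1)\le1$.
\end{proof}

\begin{remark}
For $C>1$ the inequality in Theorem~\ref{super} can be strict. Let $N^2=0$ and
$\|N\|=1$, and let $R$ act as $I$ on $\ker N$ and as $CI$ on $(\ker N)^\perp$.
Then $RNR^{-1}=N/C$, so $r_C(N)=1/C$ by Lemma~\ref{attained}(i). The same applies
to $N\otimes N$, and thus $r_C(N)^2=C^{-2}<C^{-1}=r_C(N\otimes N)$.
\end{remark}

\end{document}
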